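# Subspace concentration of cone-volume measures: a harmonic-mean inequality and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky and Henk proved that the cone-volume measure of a centered convex body in $\mathbb R^n$ satisfies the subspace concentration condition, with stability exponents $1/5$ and $1/(5n)$. We strengthen their inequality to a harmonic-mean inequality and determine its equality cases. We improve the two exponents to $1/2$ and $1/\max\{2,n-1\}$, and show that these are optimal for subspaces of every dimension. We also find the optimal stability exponents for the $U$-functional, prove a sharp bound for half-subspaces, and settle the equality case of the affine subspace concentration inequality.

## 1. Introduction

Let $K\subset\mathbb R^n$, $n\ge2$, be a convex body with support function $h_K$ and surface area measure $S_K$. We write $|\cdot|$ for volume in the appropriate dimension. If $0\in\operatorname{int}K$, the normalized cone-volume measure of $K$ is the probability measure
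$$d\mu_K=\frac{h_K\,dS_K}{n|K|}$$
on $S^{n-1}$. For a cone $\omega$ we abbreviate $\mu_K(\omega\cap S^{n-1})$ to $\mu_K(\omega)$. We call $K$ *centered* if its centroid is $0$.

Unless stated otherwise, $L$ is a linear subspace of dimension $d\in\{1,\dots,n-1\}$, and
$$E=L^\perp,\qquad k=n-d.$$
An *$L$-product* is a body $C+M$, where $C$ is a convex body in $E$ and $M$ is a convex body in a $d$-dimensional affine subspace transversal to $E$.

### Known results

The subspace concentration condition characterizes the cone-volume measures of origin-symmetric bodies [BLYZ]. Henk and Linke [HL], for polytopes, and Böröczky and Henk [BH], in general, proved that every centered $K$ satisfies
$$\mu_K(L)\le d/n, \tag{1.1}$$
with equality exactly for $L$-products.

*Stability.* If $\mu_K(L)\ge(d-\varepsilon)/n$, then $K$ is within $O_n(\varepsilon^{1/5})$ of an $L$-product in volume distance, and within $O_n(\varepsilon^{1/(5n)})$ in homothetic distance [BH, Theorem 1.7]. For the inequality for the $U$-functional recalled below, the corresponding exponents are $1/6$ and $1/(6n)$ [BH, Theorem 1.9]. I know of no later improvement of these exponents.

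*Refinements.* Extending a planar result of Liu, Lu, Sun and Xiong, Lai and Wang [LW] proved that
$$n(\alpha+\beta)+(n+1)^{n-1}|\alpha-\beta|^n\le1,\qquad \alpha=\mu_K(\{u\}),\quad \beta=\mu_K(\{-u\}).$$
They ask for refinements of (1.1) when $d>1$.

*Affine subspaces.* Wu [W] introduced an affine version of (1.1) and proved it for centered smooth reflexive polytopes. The inequality was extended to centered polytopes by Freyer, Henk and Kipp [FHK], and to centered bodies by Eller and Freyer [EF]. These two papers characterize equality only for points and for certain hyperplanes, and leave the general case open.

The logarithmic Brunn–Minkowski inequality for centered bodies, and the associated uniqueness theorem for $\mu_K$, appear in the recent preprint [LSX]. We do not use them.

### New results

The function $z\mapsto1-\mu_{K-z}(L)$ is affine. So (1.1) says that its arithmetic mean over $K$ is at least $k/n$. The same bound holds for its harmonic mean.

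**Theorem 1.** *For every convex body $K$,*
$$\frac1{|K|}\int_K\frac{dz}{1-\mu_{K-z}(L)}\le\frac n{n-d}. \tag{1.2}$$
*Equality holds if and only if*
$$K=\{x+\varphi(x)+\lambda(x)y:\ x\in D,\ y\in C\} \tag{1.3}$$
*for convex bodies $D\subset L$ and $C\subset E$, an affine map $\varphi:L\to E$, and an affine function $\lambda$ that is positive on $\operatorname{int}D$. For centered $K$, inequality (1.2) is equivalent to*
$$\mu_K(L)\le\frac dn-\frac1{|K|}\int_K\frac{(\mu_{K-z}(L)-d/n)^2}{1-\mu_{K-z}(L)}\,dz. \tag{1.4}$$

For $d=1$, every truncated cone with bases parallel to $E$ gives equality in (1.4). For $n\geq3$, the inequality of [LW] is tight only for prisms and cones. Our remainder term depends on $K$ and not only on $\mu_K$, so we do not claim that (1.4) formally contains theirs.

**Theorem 2.** *Let $K$ be centered, and write $\mu_K(L)=(d-\varepsilon)/n$.*

*(i) There is an $L$-product $P$ with*
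$$|K\triangle P|\le c\,k^4\sqrt\varepsilon\,|K|,$$
*where $c$ is an absolute constant.*

*(ii) If $\varepsilon\le\varepsilon_0(n)$, there is an $L$-product $P$ with*
$$(1-\gamma_n\eta)P\subset K\subset(1+\gamma_n\eta)P,\qquad \eta=\varepsilon^{1/\max\{2,n-1\}}.$$

*Both exponents of $\varepsilon$ are optimal for all $n$ and $d$.*

The constant in (i) depends only on the codimension of $L$. The distances $\delta_{\rm vol}$ and $\delta_{\rm hom}$ of [BH] are measured after aligning centroids and rescaling, which costs a factor depending only on $n$ [BH, Section 5]. Theorem 2 therefore gives $\delta_{\rm vol}=O_n(\sqrt\varepsilon)$ and $\delta_{\rm hom}=O_n(\eta)$.

The functional $U$ of Lutwak, Yang and Zhang is defined as follows: $(U(K)/|K|)^n$ is the probability that $n$ independent samples from $\mu_K$ are linearly independent. By [BH], centered bodies satisfy $U(K)\ge (n!)^{1/n}|K|/n$.

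**Theorem 3.** *Let $K$ be centered with $U(K)\le(1+\varepsilon)(n!)^{1/n}|K|/n$, where $0\le\varepsilon\le\varepsilon_0(n)$. Then some parallelepiped $P\supset K$ satisfies*
$$|P\setminus K|\le\gamma_n\varepsilon^{n/(n-1)}|K|,\qquad (1-\gamma_n\varepsilon^{1/(n-1)})P\subset K.$$
*Both exponents are optimal.*

The method also gives a sharp necessary condition on the measure alone.

**Theorem 4.** *Let $K$ be centered and $1\le d\le n$. Let $v\in L$ be a unit vector and $H=\{u\in L:\langle u,v\rangle\ge0\}$. Then*
$$\mu_K(H)\le\frac dn-\frac1{n(n-d+2)}.$$
*Equality holds if and only if $K=C+M$, where $C$ is a full-dimensional pyramid in $E+\mathbb Rv$ whose base has outer normal $v$, and $M$ is a transversal $(d-1)$-dimensional compact convex set.*

The extreme cases were known: $d=1$ is the bound $1/(n+1)$ for an atom [FHK, EF], and $d=n$ is [BH, Proposition 4.1].

For an affine subspace $A$, put $\nu_K(A)=\mu_K(\{u:u/h_K(u)\in A\})$. Call affine subspaces $A,A'$ *complementary* if $\dim A+\dim A'=n-1$ and $\operatorname{aff}(A\cup A')=\mathbb R^n$. The inequality of [W, FHK, EF] states that, for centered $K$,
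$$\nu_K(A)\le\frac{\dim A+1}{n+1}. \tag{1.5}$$

**Theorem 5.** *Let $K$ be centered and $\dim A=d\in\{0,\dots,n-1\}$. The following are equivalent.*

*(a) Equality holds in (1.5).*

*(b) $K=\operatorname{conv}(F\cup F')$ for compact convex sets with $\dim F=n-1-d$, $\dim F'=d$ and $\operatorname{aff}F=\{x:\langle a,x\rangle=1\text{ for all }a\in A\}$.*

*(c) $\nu_K(A\cup A')=1$ for some $A'$ complementary to $A$.*

As in [HL, BH], we study the sections of $K$ parallel to $E$. As in [BH], we apply the inequality of Figalli, Maggi and Pratelli to them. The main new step is to bound cone volumes from below by the mixed volume of $K$ with its own sections.

## 2. Tools

Standard facts about convex bodies are taken from [S]. In particular, $-K\subset nK$ for centered $K$, and $\mathcal H^{n-1}$-almost every boundary point is regular, meaning that it has a unique outer unit normal.

For convex bodies $A,B\subset\mathbb R^k$, write $|A+sB|=\sum_j\binom kjV_js^j$ and
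$$W(A,B)=V_1=\frac1k\int h_B\,dS_A.$$

**(T1)** We have $V_j\ge|A|^{1-j/k}|B|^{j/k}$ [S, Chapter 7]. The case $j=1$ is Minkowski's inequality.

**(T2)** If $|A|=|B|=1$, then
$$\min_z|(A-z)\triangle B|\le\Theta_k\sqrt{W(A,B)-1}$$
by [FMP]. One may take $\Theta_k\le ck^{11/4}$ with $c$ absolute [KM, Theorem 12.9].

**(T3)** (Diskant; see [S, Section 7.2].) Let $k\ge2$, $|A|=|B|=1$ and $w=W(A,B)$. The inradius of $A$ relative to $B$ is at least $w^{1/(k-1)}-(w^{k/(k-1)}-1)^{1/k}$.

**(T4)** (Kadec and Snobar [KS].) Every $k$-dimensional subspace of a Banach space is the range of a projection of norm at most $\sqrt k$.

**(T5)** (Grünbaum [G].) If $A\subset\mathbb R^k$ is centered, then $|A\cap\{\langle\cdot,v\rangle\le0\}|^{1/k}\ge\frac k{k+1}|A|^{1/k}$. Equality holds exactly for pyramids whose base has outer normal $v$.

**(T6)** (Dubuc [D].) Let $f_0,f_1,f_{1/2}\ge0$ have finite positive integrals, and suppose $f_{1/2}(\frac{x+y}2)^2\ge f_0(x)f_1(y)$ for all $x,y$. If $(\int f_{1/2})^2=\int f_0\int f_1$, then $f_1$ is almost everywhere a constant multiple of a translate of $f_0$.

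The constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $n$.

## 3. Proofs of Theorems 1 and 4

Let $D$ be the orthogonal projection of $K$ onto $L$. For $x\in D$ put
$$K_x=(K-x)\cap E,\qquad f(x)=|K_x|,\qquad r(x)=f(x)^{1/k}.$$
Convexity gives
$$(1-s)K_x+sK_y\subset K_{(1-s)x+sy},\qquad 0\le s\le 1. \tag{3.1}$$
Hence $r$ is concave, by the Brunn–Minkowski inequality.

Let $X$ be the projection onto $L$ of a uniform random point of $K$. Its density is $f/|K|$. We abbreviate $\mathbb E\,r(X)$ to $\mathbb Er$, and similarly for other functions on $D$.

For a closed cone $\omega$, define the affine function
$$\ell_\omega(z)=\frac1{n|K|}\int_{S^{n-1}\setminus\omega}\big(h_K(u)-\langle z,u\rangle\big)\,dS_K(u),\qquad z\in\mathbb R^n.$$
On $\operatorname{int}K$ it equals $1-\mu_{K-z}(\omega)$. Since $\int u\,dS_K=0$, the function $1-\ell_L$ is given by the same integral over $S^{n-1}\cap L$. Hence $\ell_L(z)$ depends only on the projection of $z$ onto $L$.

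**Lemma 6.** *Let $R\subset E$ be a convex body with $z+R\subset K$ and $h_R\le0$ on $\omega$. Then*
$$n\ell_\omega(z)\ \ge\ k\,\mathbb E\frac{W(K_X,R)}{f(X)}\ \ge\ k|R|^{1/k}\,\mathbb E\frac1r .$$

*Proof.* We have $h_R\le h_K-\langle z,\cdot\rangle$ everywhere and $h_R\le 0$ on $\omega$. Therefore
$$n|K|\ell_\omega(z)\ge\int_{S^{n-1}}h_R\,dS_K=\frac d{ds}\Big|_{0^+}|K+sR|.$$
Now $|K+sR|=\int_D|K_x+sR|\,dx$, and the integrand is a polynomial in $s$ with bounded coefficients. So the derivative equals $k\int_DW(K_x,R)\,dx$. This proves the first inequality. The second is Minkowski's inequality. ∎

**Lemma 7.** *If $r$ agrees on $\operatorname{int}D$ with an affine function $\lambda$, then $K$ has the form (1.3).*

*Proof.* For $x,y\in\operatorname{int}D$, comparing volumes in (3.1) shows that the two sets coincide and that equality holds in the Brunn–Minkowski inequality. So the sections are homothetic. We may write $K_x=\varphi(x)+\lambda(x)C$, with $C$ a fixed centered body of volume one. Equality in (3.1) shows that $\varphi$ is affine. Taking closures gives (1.3). ∎

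**Proof of Theorem 1.** Write $\ell=\ell_L$. Lemma 6 with $z=y\in\operatorname{int}D$ and $R=K_y$ gives
$$n\ell(y)\ge k\,r(y)\,\mathbb E(1/r). \tag{3.2}$$
Here $\mathbb E(1/r)=|K|^{-1}\int_Dr^{k-1}$ is finite and positive. Taking reciprocals and then expectations gives $\mathbb E(1/\ell)\le n/k$, which is (1.2).

If equality holds, then (3.2) is an equality throughout $\operatorname{int}D$, by continuity. So $r$ is affine there, and Lemma 7 applies.

Conversely, let $K$ have the form (1.3). Regular boundary points over $\partial D$ have their normal in $L$. So $S_K$-almost every $u\notin L$ is a normal at a point over $\operatorname{int}D$. For such $u$, the affine function $y\mapsto\langle y,u\rangle+h_{K_y}(u)$ on $D$ attains its maximum $h_K(u)$ at an interior point, and is therefore constant. Thus the first inequality of Lemma 6 is an equality for $z=y$, $R=K_y$. So is the second, because the sections are homothetic. Hence equality holds in (3.2) and in (1.2).

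Finally, with $\kappa=k/n$ we have
$$\kappa^2\Big(\frac1\ell-\frac1\kappa\Big)=\frac{(\kappa-\ell)^2}\ell+\kappa-\ell .$$
For centered $K$ we have $\mathbb E\ell=1-\mu_K(L)$. Taking expectations shows that (1.2) and (1.4) are equivalent. ∎

**Proof of Theorem 4.** Use the notation above with $L'=L\cap v^\perp$ in place of $L$. The sections now lie in $E+\mathbb Rv$ and have dimension $m=n-d+1$. If $d=1$, then $D$ is a point and the lemmas remain valid.

For $y\in\operatorname{int}D$, let $c_y$ be the centroid of $K_y$, and put
$$R_y=(K_y-c_y)\cap\{\langle\cdot,v\rangle\le0\}.$$
Then $h_{R_y}\le0$ on $H$. Lemma 6 and (T5) give
$$n\ell_H(y+c_y)\ge\frac{m^2}{m+1}\,r(y)\,\mathbb E\frac1r.$$
Since $\mathbb E(X+c_X)=0$, averaging gives
$$n\big(1-\mu_K(H)\big)\ge\frac{m^2}{m+1}\,\mathbb Er\;\mathbb E\frac1r\ge\frac{m^2}{m+1}=n-d+\frac1{m+1}.$$

Equality forces $r$ to be constant on $\operatorname{int}D$. Then $K=C+M$ by Lemma 7, and $C$ is a pyramid as stated, by (T5). Conversely, for such a body $\mu_K(L')=(d-1)/n$. The facet $(\text{base of }C)+M$ has its normal in $H\setminus L'$ and has mass $\frac mn\cdot\frac1{m+1}$. These two masses add up to the bound. ∎

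## 4. Proof of Theorem 2(i)

Invertible linear maps preserving $E$ preserve $\mu_K(L)$, centeredness and the class of $L$-products. So we may assume that $C:=K_0$ has volume one. Note that $0$ lies in the relative interiors of $C$ and $D$, and that $\mathbb EX=0$.

**Step 1: the deficit.** For $x\in\operatorname{int}D$ let $\delta(x)=W(K_x/r(x),C)-1\ge0$. Lemma 6 with $z=0$ and $R=C$ gives
$$\mathbb E\frac{1+\delta}r\le1+\frac\varepsilon k.$$
Since $1/r=1+(1-r)+(1-r)^2/r$, this reads
$$\mathbb E\frac\delta r+\mathbb E(1-r)+\mathbb E\frac{(1-r)^2}r\le\frac\varepsilon k. \tag{4.1}$$
Jensen's inequality gives $\mathbb Er\le r(0)=1$, so all three terms are nonnegative. By the Cauchy–Schwarz inequality,
$$\mathbb E\sqrt\delta\le\sqrt{\varepsilon/k},\qquad \mathbb E|1-r|\le\sqrt{\varepsilon/k}. \tag{4.2}$$

**Step 2: individual sections.** Let $\sigma=S_C/k$, a measure on the unit sphere of $E$. Then $\int h_B\,d\sigma=W(C,B)$, $\int h_C\,d\sigma=1$ and $\int u\,d\sigma=0$.

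Fix $x\in\operatorname{int}D$. Let $B$ be a translate of $K_x/r(x)$ with maximal overlap with $C$, and write $K_x=r(x)B+b$. By (T2), the number $a=|C\setminus B|<1$ is at most $\Theta_k\sqrt{\delta(x)}$. By Minkowski's inequality,
$$\int(h_C-h_B)_+\,d\sigma\le1-W(C,C\cap B)\le1-(1-a)^{1/k}\le a.$$
Also $h_C+\langle b,\cdot\rangle-h_{K_x}=r(h_C-h_B)+(1-r)h_C$, and $ra+(1-r)_+\le a+|1-r|$. Hence
$$\int\big(h_C+\langle b,\cdot\rangle-h_{K_x}\big)_+\,d\sigma\le q(x):=\Theta_k\sqrt{\delta(x)}+|1-r(x)|. \tag{4.3}$$

**Step 3: making the translations linear.** By (3.1), the function $x\mapsto h_{K_x}(u)$ is concave for each unit vector $u\in E$. Its superdifferentials at $0$ are nonempty and uniformly bounded, and they have closed graph in $u$. So there is a bounded Borel map $u\mapsto g(u)\in L$ with
$$h_{K_x}(u)\le h_C(u)+G_x(u),\qquad G_x(u):=\langle g(u),x\rangle. \tag{4.4}$$
By (4.3), the negative part of $G_x-\langle b,\cdot\rangle$ has integral at most $q(x)$. Therefore
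$$\|G_x-\langle b,\cdot\rangle\|_{L^1(\sigma)}\le\int G_x\,d\sigma+2q(x).$$

The linear functions form a $k$-dimensional subspace of $L^1(\sigma)$. Let $\Pi$ be a projection onto it as in (T4). Define a linear map $T:L\to E$ by $\Pi G_x=\langle Tx,\cdot\rangle$. Then
$$w(x):=\int(h_{K_x}-h_{C+Tx})_+\,d\sigma\le\|G_x-\Pi G_x\|_{L^1(\sigma)}\le(1+\sqrt k)\Big(\int G_x\,d\sigma+2q(x)\Big).$$
The term $\int G_x\,d\sigma$ is linear in $x$, so it has mean zero. By (4.2),
$$\mathbb Ew\le4(\Theta_k+1)\sqrt\varepsilon. \tag{4.5}$$

**Step 4: volume.** The convex hull $Q$ of $K_x\cup(C+Tx)$ satisfies $W(C,Q)=1+w(x)$. Hence $|Q|\le(1+w)^k$, and
$$|K_x\setminus(C+Tx)|\le\min\{f,\ (1+w)^k-1\}.$$
Where $f\ge\frac12$, the right side is at most $4kwf$. To see this, use the first entry if $kw>1$ and the second if $kw\le1$.

Let $D'$ be the closure of $\{x\in\operatorname{int}D:f(x)\ge\frac12\}$, which is a convex body in $L$. Put
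$$P=C+\{x+Tx:x\in D'\}.$$
Bernoulli's inequality gives $1-f\le k|1-r|$. So almost everywhere on $D'$,
$$|K_x\triangle(C+Tx)|=2|K_x\setminus(C+Tx)|+1-f\le(8kw+2k|1-r|)f.$$
Almost everywhere on $D\setminus D'$ we have $1\le2k|1-r|$. Integrating over $D$ gives
$$\frac{|K\triangle P|}{|K|}\le8k\,\mathbb Ew+2k\,\mathbb E|1-r|\le\big(32k(\Theta_k+1)+2\sqrt k\big)\sqrt\varepsilon\le ck^4\sqrt\varepsilon.\qquad∎$$

## 5. Proof of Theorem 2(ii)

We keep the notation of Section 4. If $\varepsilon=0$, then $K$ is an $L$-product by (i). So assume that $\varepsilon>0$ is small. Note that $\sqrt\varepsilon\le\eta$ and $\varepsilon\le\eta^{n-1}$.

From $-K\subset nK$ we get $-D\subset nD$ and $-C\subset nC$. Apply John's theorem to $D\cap(-D)$ and $C\cap(-C)$. After linear maps of $L$ and $E$, we may assume that $|C|=1$ and
$$B_L\subset D\subset\gamma B_L,\qquad \gamma^{-1}B_E\subset C\subset\gamma B_E.$$
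Here $B_L,B_E$ are the unit balls and $\gamma=\gamma(n)$. By concavity, $r\ge\frac12$ on $\frac12D$ and $r\le n+1$ on $D$. Hence $|K|\asymp1$, and the density of $X$ is $\gtrsim1$ on $\frac12B_L$.

Choose an affine function $\lambda(x)=1+\langle p,x\rangle$ with $\lambda\ge r$ on $D$, and put $\psi=\lambda-r$. Then $\psi$ is convex and nonnegative, and $\psi(0)=0$. By (4.1) and (4.2),
$$\mathbb E|\langle p,X\rangle|\le\mathbb E\psi+\mathbb E|1-r|=\mathbb E(1-r)+\mathbb E|1-r|\lesssim\sqrt\varepsilon.$$
Consequently $\|p\|\lesssim\sqrt\varepsilon$, and $\lambda=1+O(\sqrt\varepsilon)$ on $D$.

**Step 1: a boundary estimate.** We prove that
$$\int_{\partial D}\psi\,d\mathcal H^{d-1}\lesssim\varepsilon. \tag{5.1}$$
Let $\mathbf n$ be the outer unit normal of $D$, and put $d\beta=\langle x,\mathbf n(x)\rangle\,d\mathcal H^{d-1}$ on $\partial D$. Set $\xi=\lambda^k-f\ge0$ and
$$I=\int_{\partial D}\xi\,d\beta,\qquad J=d\int_D\xi=d\int_{\partial D}\int_0^1\xi(tx)\,t^{d-1}\,dt\,d\beta(x).$$

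Write $\xi=\lambda^k\chi(\theta)$, where $\theta=\psi/\lambda\in[0,1]$ and $\chi(\theta)=1-(1-\theta)^k$. The function $\chi$ is increasing, and $\theta\le\chi(\theta)\le k\theta$. For $t\in[0,1]$ we have $\psi(tx)\le t\psi(x)$ and $\lambda(tx)\ge\max\{t,\frac12\}\lambda(x)$. Hence $\theta(tx)\le\min\{1,2t\}\theta(x)$.

It follows that $\chi(\theta(tx))\le\chi(\theta(x))$ for all $t\in[0,1]$, and that $\chi(\theta(tx))\le\frac12\chi(\theta(x))$ for $t\le1/(4k)$. So for small $\varepsilon$,
$$J\le\big(1+O(\sqrt\varepsilon)\big)\Big(1-\tfrac12(4k)^{-d}\Big)I\le(1-c_n)I,\qquad c_n>0. \tag{5.2}$$

A regular boundary point of $K$ has its normal in $L$ exactly when it lies over $\partial D$. Fubini's theorem on $\partial D\times E$ therefore gives
$$\int_{\partial D}f\,d\beta=n|K|\mu_K(L)=(d-\varepsilon)|K|.$$
Together with the divergence theorem for the field $\lambda(x)^kx$, this yields
$$I-J=\varepsilon|K|+k\int_D\lambda^{k-1}(\lambda-1).$$
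Since $K$ is centered, $\int_Df(\lambda-1)=0$. Hence
$$\int_D\lambda^{k-1}(\lambda-1)\le\int_D\lambda^k(\lambda-1)=\int_D\xi(\lambda-1)\lesssim\sqrt\varepsilon\,J.$$
By (5.2), $c_nI\le\varepsilon|K|+O(\sqrt\varepsilon)I$, so $I\lesssim\varepsilon$. As $\psi\lesssim\xi$ and $\langle x,\mathbf n\rangle\ge1$, this proves (5.1).

**Step 2: a pointwise estimate.** Fix $x\in(1-\eta)D$, so that $x+\eta B_L\subset D$. For a unit vector $v\in L$, let $y(v)$ be the point where the ray from $x$ in direction $v$ meets $\partial D$. Convexity and nonnegativity give
$$\psi(x)\le\psi(y(v))+\psi(y(-v)).$$
The inverse map $y\mapsto(y-x)/\|y-x\|$ is $\eta^{-1}$-Lipschitz on $\partial D$. Integrating over $v$ and using (5.1), we get
$$\psi(x)\lesssim\eta^{1-d}\varepsilon\le\eta^k. \tag{5.3}$$
In particular, $r(x)=1+O(\eta)$.

**Step 3: the shape of a section.** For the same $x$, (3.1) gives
$$|C+K_x|\le\big(2\lambda(x/2)\big)^k=\big(1+r(x)+\psi(x)\big)^k.$$
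By (T1), the mixed volumes of the pair $(C,K_x)$ satisfy $V_j\ge r(x)^j$. So (5.3) forces $V_j=r(x)^j+O(\eta^k)$ for every $j$. Thus both $W(C,K_x/r(x))$ and $W(K_x/r(x),C)$ equal $1+O(\eta^k)$.

By (T3), there are $\rho=1-O(\eta)\le1$ and $z_1,z_2\in E$ with
$$\rho C+z_1\subset K_x/r(x)\subset\rho^{-1}C+z_2.$$
For $k=1$ this is trivial. Comparing the support functions of the outer two sets gives $\|z_1-z_2\|\lesssim\eta$. With $b(x)=r(x)z_1$ we obtain
$$h_{K_x}(u)=h_C(u)+\langle b(x),u\rangle+O(\eta) \tag{5.4}$$
for all $x\in(1-\eta)D$ and all unit vectors $u\in E$.

**Step 4: the position of a section.** By (4.4) and (5.4),
$$\langle b(x),\pm u\rangle\le\langle g(\pm u),x\rangle+O(\eta).$$
Adding the two inequalities gives $\langle g(u)+g(-u),x\rangle\ge-O(\eta)$ on $\frac12B_L$. Hence $\|g(u)+g(-u)\|\lesssim\eta$, and so $\langle b(x),u\rangle=\langle g(u),x\rangle+O(\eta)$.

Take an orthonormal basis $u_1,\dots,u_k$ of $E$, and now define $Tx=\sum_i\langle g(u_i),x\rangle u_i$. Then $b(x)=Tx+O(\eta)$. By (5.4), there is $\gamma'=\gamma'(n)\ge1$ with
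$$(1-\gamma'\eta)C\subset K_x-Tx\subset(1+\gamma'\eta)C\qquad\text{for }x\in(1-\eta)D.$$

Let $P=C+\{x+Tx:x\in D\}$. The left inclusion gives $(1-\gamma'\eta)P\subset K$. The set $(1-\eta)K$ lies in $K$ and projects onto $(1-\eta)D$. So the right inclusion gives $(1-\eta)K\subset(1+\gamma'\eta)P$. This proves (ii). ∎

## 6. Proof of the estimates in Theorem 3

After a linear map, $B^n\subset K\subset\gamma B^n$, where $B^n$ is the unit ball and $\gamma=\gamma(n)$. As in [BH], we first find $n$ lines that carry almost all the mass.

Let $m_1\ge m_2\ge\cdots$ list the positive $\mu_K$-masses of lines through $0$, padded with zeros. By (1.1), $m_j\le1/n$. Choosing the samples successively and using (1.1) again,
$$\Big(\frac{U(K)}{|K|}\Big)^n\ge\Big(1-\sum_jm_j^2\Big)\prod_{i=2}^{n-1}\Big(1-\frac in\Big).$$
Hence $\sum_jm_j^2\ge1/n-O(\varepsilon)$. With $s=\sum_{j<n}m_j\le(n-1)/n$, we also have
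$$\sum_jm_j^2\le\frac sn+m_n(1-s)\le\frac{n-1}{n^2}+\frac{m_n}n.$$
So $m_n\ge1/n-O(\varepsilon)$. Thus there are unit vectors $v_1,\dots,v_n$ such that $\{\pm v_1,\dots,\pm v_n\}$ has mass $1-O(\varepsilon)$.

For small $\varepsilon$ we have $|\det(v_1,\dots,v_n)|\gtrsim1$. Otherwise there is a sequence of such bodies along which both $\varepsilon$ and the determinant tend to $0$. Blaschke's selection theorem and the weak continuity of $\mu_K$ then give a centered body whose measure is concentrated on a hyperplane. This contradicts (1.1).

Let $P$ be the circumscribed parallelepiped with normals $\pm v_i$. It is the image of a unit cube under an affine map with bi-Lipschitz constant $O(1)$. No point of $\partial K\cap\operatorname{int}P$ has normal $\pm v_i$, and $h_K\ge1$ on the sphere. Hence
$$\mathcal H^{n-1}(\partial K\cap\operatorname{int}P)\lesssim\varepsilon.$$
The relative isoperimetric inequality in the cube gives
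$$\min\{|K|,|P\setminus K|\}^{(n-1)/n}\lesssim\mathcal H^{n-1}(\partial K\cap\operatorname{int}P).$$
Since $|K|\asymp1$ and $\varepsilon$ is small, $|P\setminus K|\lesssim\varepsilon^{n/(n-1)}$.

Finally, suppose that $z\in P$, $0<\rho<1$ and $(1-\rho)z\notin K$. The ball $(1-\rho)z+\rho B^n$ lies in $P$, and at least half of it misses $K$. So $\rho^n\lesssim|P\setminus K|$, and hence $\rho\lesssim\varepsilon^{1/(n-1)}$. ∎

## 7. Optimality of the exponents

Let $L=\mathbb R^d\times\{0\}$ and let $s\to0^+$. Deficits are computed after translating the centroid to $0$.

**Tapered cubes.** Let
$$K=\{(x,y):x\in[-1,1]^d,\ y\in(1+sx_1)[-1,1]^k\}.$$
Equality holds in (3.2), so $\varepsilon=k(\mathbb Er\,\mathbb E(1/r)-1)=O(s^2)$. The section volumes of any $L$-product $P$ take only the values $0$ and some constant $c_0$. Hence
$$|K\triangle P|\ge\int_D\min\{f,|f-c_0|\}\gtrsim s.$$
So the exponent $1/2$ in Theorem 2(i) is optimal. Inclusions with error $\rho$ imply a volume error $O(\rho)$, so the exponent in (ii) cannot exceed $1/2$ either.

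**Cubes with a corner removed.** Let
$$Q_s=\Big\{z\in[-1,1]^n:\sum_i z_i\le n-s\Big\}.$$
The removed volume is $s^n/n!$, the centroid is $O(s^n)$, and each facet of the cube loses area $O(s^{n-1})$. So each coordinate axis has mass $1/n-O(s^{n-1})$. The hypotheses of Theorems 2 and 3 therefore hold with $\varepsilon=O(s^{n-1})$.

Suppose the inclusions of Theorem 2(ii) hold with error $\rho$. Then some $L$-product $P$ satisfies $(1-\tau)Q_s\subset P\subset(1+\tau)Q_s$ with $\tau\lesssim\rho$. Consider the range of $\sum_j y_j$ on the two sections of $P$ over $x=\pm(1-\tau)(1,\dots,1)$. Both sections are nonempty. For the minus sign, the range has length at least $2k(1-\tau)$. For the plus sign, it has length at most
$$(1+\tau)(n-s)-d(1-\tau)+k(1+\tau)\le2k+2n\tau-s.$$
The two sections are translates of each other, so $s\le4n\tau\lesssim\rho$. Hence the exponent in (ii) cannot exceed $1/(n-1)$. This completes the proof of Theorem 2.

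For small $s$ we have $B^n\subset Q_s$. By Hadamard's inequality, every parallelepiped $P\supset Q_s$ then has volume at least $2^n$. So $|P\setminus Q_s|\ge s^n/n!$, and the exponent $n/(n-1)$ in Theorem 3 is optimal.

Finally, $h_P(u)-h_P(-u)$ is linear in $u$ for every parallelepiped $P$. The function $h_{Q_s}(u)-h_{Q_s}(-u)$ vanishes at the coordinate vectors and equals $-s$ at $(1,\dots,1)$. So the Hausdorff distance from $Q_s$ to any parallelepiped is $\gtrsim s$, and the exponent $1/(n-1)$ is optimal. This completes the proof of Theorem 3. ∎

## 8. Proof of Theorem 5

Lifting $a$ to $(a,-1)$ goes back to [W]. We use an exponentially weighted cone in place of the iterated pyramids of [FHK, EF]. This produces a remainder term in (1.5).

Let $\mathcal C=\{(tx,t):x\in K,\ t\ge0\}\subset\mathbb R^{n+1}$, and let $t(z)$ denote the last coordinate of $z$. Let $\mathbb P$ be the probability measure on $\mathcal C$ with density $e^{-t}/(n!|K|)$. Since $K$ is centered, its mean is $p=(0,n+1)$.

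In this section put
$$L=\operatorname{lin}\{(a,-1):a\in A\},\qquad E=L^\perp.$$
These spaces have dimensions $d+1$ and $n-d$. Let $\pi$ be the orthogonal projection onto $L$, let $D$ be the open convex cone $\pi(\operatorname{int}\mathcal C)$, and put $\mathcal C_x=\mathcal C\cap(x+E)$. The projection $X$ of a $\mathbb P$-random point has mean $x_0=\pi p\in D$ and density
$$f(x)=\frac1{n!|K|}\int_{\mathcal C_x}e^{-t}.$$
This density is positive on $D$ and log-concave by Prékopa's theorem. It is bounded by a decaying exponential, so $f\log f$ is integrable. By Jensen's inequality,
$$\Delta:=\log f(x_0)-\mathbb E\log f(X)\ge0,$$
with equality only if $\log f$ is affine on $D$.

**A remainder term.** We claim that
$$(n+1)\nu_K(A)\le d+1-\Delta. \tag{8.1}$$
Let $K^\circ$ be the polar body. Let $\Gamma$ be the set of $y\in\partial K$ with $\langle a,y\rangle=1$ for some $a\in A\cap K^\circ$, and put
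$$\Lambda=\{(\tau y,t):y\in\Gamma,\ 0\le\tau\le t\}.$$
This is the cone over $\bigcup_{y\in\Gamma}[0,y]$, so $\mathbb P(\Lambda)=\nu_K(A)$ by [S, Lemma 9.2.4]. For $0<s<1$ we have $\Lambda+sp\subset\Lambda$ and $\mathbb P(\Lambda+sp)=e^{-(n+1)s}\nu_K(A)$.

Let $z=(\tau y,t)\in\Lambda\setminus(\Lambda+sp)$, so that $t-\tau<(n+1)s$. Choose $a\in A\cap K^\circ$ with $\langle a,y\rangle=1$. The linear functional given by $(a,-1)\in L$ is positive at $z-sp$ and nonpositive on $\mathcal C$. So $\pi z\notin sx_0+D$. Therefore
$$\nu_K(A)\big(1-e^{-(n+1)s}\big)\le1-\int_{sx_0+D}f.$$
Since $D=(1-s)D$, log-concavity and Jensen's inequality give
$$\int_{sx_0+D}f=(1-s)^{d+1}\int_Df\big((1-s)x+sx_0\big)\,dx\ge(1-s)^{d+1}\,\mathbb E\Big(\frac{f(x_0)}{f(X)}\Big)^s\ge(1-s)^{d+1}e^{s\Delta}.$$
Combining the last two displays, dividing by $s$ and letting $s\to0$ proves (8.1).

**(a) implies (b).** By (8.1), $\Delta=0$, so $\log f$ is affine on $D$. Apply (T6) to the restrictions of $e^{-t}\mathbf 1_{\mathcal C}$ to the fibers over $x$, $x'$ and $(x+x')/2$. The sets $\mathcal C_x$, $x\in D$, are closed, convex and of dimension $\dim E$. So (T6) shows that they are all translates of one another.

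In particular, $2\mathcal C_x=\mathcal C_{2x}=\mathcal C_x+v(x)$ for some vector $v(x)$. The closed convex set $N=\mathcal C_x-v(x)$ satisfies $2N=N$, so it is a cone. It is therefore the recession cone of $\mathcal C_x$, which is $\mathcal C\cap E$. Thus
$$\mathcal C_x=v(x)+N,\qquad N=\mathcal C\cap E,\qquad \dim N=n-d.$$

Since $t>0$ on $N\setminus\{0\}$, the point $v(x)$ is the unique minimizer of $t$ on $\mathcal C_x$. So $v$ is positively homogeneous. Also $f(x)$ is a constant multiple of $e^{-t(v(x))}$. Hence $t\circ v$ is affine and homogeneous on $D$, and therefore additive.

For $x,x'\in D$, the vector $v(x)+v(x')-v(x+x')$ lies in $N$ and has last coordinate $0$. So it vanishes. It follows that $v$ extends to a linear map on $L$ with $\pi\circ v=\mathrm{id}$.

Taking closures gives a direct sum $\mathcal C=N\oplus N'$, where $N'=v(\overline D)$ has dimension $d+1$. Let $F\times\{1\}$ and $F'\times\{1\}$ be the sections of $N$ and $N'$ at $t=1$. Then $K=\operatorname{conv}(F\cup F')$, the dimensions are as stated, and $(\operatorname{aff}F)\times\{1\}=E\cap\{t=1\}$. This is (b).

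**(b) implies (c).** Let $N,N'$ be the cones over $F\times\{1\}$ and $F'\times\{1\}$. Counting dimensions, $\mathcal C=N\oplus N'$. Both summands are proper faces of $\mathcal C$, so their linear spans miss $p$. Hence the complementary spaces $N^\perp$ and $N'^\perp$ are spanned by $A\times\{-1\}$ and $A'\times\{-1\}$ respectively, where
$$A'=\{a:\langle a,x\rangle=1\text{ for all }x\in F'\}.$$
So $A$ and $A'$ are complementary.

If $z+z'\in\partial\mathcal C$ with $z\in N$ and $z'\in N'$, then one of $z,z'$ lies on the relative boundary of its cone. So some supporting hyperplane at $z+z'$ contains $N'$ or $N$. Consequently, the tangent hyperplane at each regular point of $\partial K$ contains $F$ or $F'$. This means that $\nu_K(A\cup A')=1$.

**(c) implies (a).** The bounds (1.5) for $A$ and $A'$ add up to $1$, so both are equalities. ∎
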